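# A short proof that geodesic planes in acylindrical 3-manifolds are closed or dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist and Oh proved that in a geometrically finite acylindrical hyperbolic 3-manifold, every geodesic plane is closed or dense in the interior of the convex core, and that only countably many are closed. We give a short proof. A linking argument shows that each plane returns to a fixed compact core in at least three directions. Compactness then yields all the unipotent recurrence that is needed, away from both the cusps and the boundary of the convex core. The proof also extends to geometrically infinite acylindrical manifolds.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$, where $\Gamma$ is a torsion-free discrete subgroup of $G=\mathrm{PSL}_2(\mathbb C)$ with limit set $\Lambda\subset S^2$. Let $M^*$ be the interior of the convex core $\Gamma\backslash\mathrm{hull}(\Lambda)$. A *geodesic plane in $M^*$* is a nonempty set $P^*=P\cap M^*$, where $P$ is the image in $M$ of a geodesic plane of $\mathbb H^3$. We assume throughout that $M^*\ne\emptyset$.

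A *compact core* of $M$ is a compact connected irreducible 3-dimensional submanifold $N$ whose inclusion is an isomorphism on $\pi_1$. The manifold $M$ is *acylindrical* if $\partial N$ is incompressible and every $\pi_1$-injective map of pairs $(S^1\times[0,1],S^1\times\{0,1\})\to(N,\partial N)$ can be deformed into $\partial N$. This is the definition used in [BO].

**Theorem 1** (Benoist–Oh [BO, Theorem 1.1]). *Let $M$ be geometrically finite and acylindrical. Every geodesic plane in $M^*$ is closed or dense in $M^*$, and only countably many are closed.*

Let $\mathcal C$ be the space of circles in $S^2$. A circle is *separating* if both complementary open discs meet $\Lambda$. This is an open condition. It holds for the boundary of any plane that meets the interior of $\mathrm{hull}(\Lambda)$. We deduce Theorem 1 from the following stronger form, also due to Benoist and Oh.

**Theorem 2.** *Let $M$ be as in Theorem 1, and let $X\subset\mathcal C$ be closed and $\Gamma$-invariant. If some separating circle is an accumulation point of $X$, then $X$ contains every circle that meets $\Lambda$.*

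### Previous work

In finite volume the dichotomy is due to Ratner [R] and Shah [Sh]. McMullen, Mohammadi and Oh proved Theorem 1 for convex cocompact $M$, first when the convex core has geodesic boundary [MMO1] and then in general [MMO2]. Benoist and Oh allowed cusps. The dichotomy can fail if $M^*$ is replaced by $M$ [Z]. See [O] and [Mi] for recent surveys.

To my knowledge, the only previous proof of Theorem 1 is that of [BO], which builds on [MMO1, MMO2]. It requires:

1. a description of $S^2\setminus\Lambda$ by trees of discs, bounds on conformal moduli, and uniformly perfect Cantor sets in circular slices of $\Lambda$;
2. estimates for cusp excursions, and a separate argument for periodic horocycles;
3. an analysis of planes approaching the boundary of the convex core;
4. isolation of planes with non-elementary stabilizer, using Dal'bo's theorem on horocycles;
5. polynomial divergence, applied to relatively minimal sets;
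6. a density criterion for families of circles that sweep out an open subset of $\Lambda$.

### What is new

The proof below removes items 1–4. They are replaced by a qualitative statement about a single plane (Proposition 2.3) and a compactness argument (Proposition 3.1). These produce a compact recurrent set of frames, all of which span separating circles and none of which lies on a periodic horocycle. So the exceptional cases never arise.

The idea of item 5 is retained. It is due to Margulis [Ma], and its use with returns at every scale is due to [MMO1]. Here it becomes a computation with quadratic polynomials. The case of item 6 that we need is contained in [MMO1, Corollary 4.2], and we prove it directly. No result of [BO], [MMO1], [MMO2], [R] or [Sh] is used.

Geometric finiteness enters at only one point, and §7 removes it.

**Theorem 3.** *Theorems 1 and 2 hold for every acylindrical hyperbolic 3-manifold with finitely generated fundamental group.*

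This extension appears to be new. Minimal closed unions of planes in degenerate manifolds without cusps were studied by Mj [Mj].

### Background used

Besides elementary geometry and topology, the proofs of Theorems 1 and 2 use these classical facts.

* **(B1)** A non-elementary Kleinian group acts minimally on its limit set $\Lambda$, and the fixed-point pairs of its loxodromic elements are dense in $\Lambda\times\Lambda$. If $M^*\neq\emptyset$, then $\Gamma$ is Zariski dense in $G$, viewed as a real algebraic group.
* **(B2)** An orientable irreducible 3-manifold with finitely generated fundamental group has a compact core [Sc], which is unique up to homeomorphism [MMS].
* **(B3)** A finitely generated subgroup of a geometrically finite Kleinian group of infinite covolume is geometrically finite (Thurston; see [Mo, Proposition 7.1]). In a geometrically finite manifold, the $\varepsilon$-thick part of the convex core is compact for every $\varepsilon>0$ [Bow].

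## 2. A plane returns to the core in three directions

The inclusion $M^*\subset M$ is a homotopy equivalence. Applying (B2) to $M^*$, we may take $N\subset M^*$. The preimage $\tilde N\subset\mathbb H^3$ of $N$ is connected and simply connected, and $\Gamma$ acts cocompactly on it.

Call the components of $\mathbb H^3\setminus\operatorname{int}\tilde N$ *pieces*. They form a locally finite family of disjoint closed sets. Each piece $E$ has connected boundary, because $\mathbb H^3$ is simply connected and $\tilde N$ is connected. If $\Gamma_E$ is the stabilizer of $E$, then $\Gamma_E\backslash\partial E$ is a component of $\partial N$. Acylindricity gives two properties.

* **(A1)** $\partial E$ is contractible. Indeed, it is the universal cover of an incompressible closed surface, which is not a sphere.
* **(A2)** $\Gamma_{E_1}\cap\Gamma_{E_2}=1$ for distinct pieces. Indeed, a nontrivial common element gives a $\pi_1$-injective cylinder in $N$ that lifts to a strip joining $\partial E_1$ to $\partial E_2$. Deforming the cylinder into $\partial N$ would join these two components inside $\partial\tilde N$.

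For $A\subset\mathbb H^3$, write $A^R$ for the closed $R$-neighbourhood of $A$. The first lemma is a standard pigeonhole argument.

**Lemma 2.1.** *For each $R$ there is $D(R)$ such that $\operatorname{diam}(E_1^R\cap E_2^R)\le D(R)$ for all distinct pieces $E_1,E_2$.*

*Proof.* The intersection lies in $\tilde N^R$, which equals $\Gamma B$ for some compact set $B$. Only finitely many ordered pairs of distinct pieces have both members meeting $B^R$. If $\gamma B$ meets $E_1^R\cap E_2^R$, then $(\gamma^{-1}E_1,\gamma^{-1}E_2)$ is one of these pairs, and by (A2) the pair determines $\gamma$. Thus each intersection is bounded, and up to the action of $\Gamma$ only finitely many are nonempty. ∎

**Lemma 2.2.** *For each piece $E$ there is $R$ such that every geodesic segment with endpoints in $E$ lies in $E^R$.*

*Proof.* We first find a closed convex $\Gamma_E$-invariant set $K\supset\partial E$ such that
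$$\Gamma_E\backslash(K\cap\tilde N)\ \text{ is compact.}\tag{2.1}$$
On any metric neighbourhood of $\tilde N$, the injectivity radius of $M$ is bounded below, and hence so is that of $\Gamma_E\backslash\mathbb H^3$. If $\Gamma_E\backslash\partial E$ is a torus, then $\Gamma_E$ is parabolic of rank two, and we take $K$ to be an invariant horoball containing $\partial E$. Otherwise $M$ has infinite volume. We then take $K$ to be a metric neighbourhood of the convex hull of the limit set of $\Gamma_E$, and (2.1) follows from (B3).

By (2.1), $K\cap\tilde N\subset E^r$ for some $r$. It suffices to treat a segment with endpoints on $\partial E$. Such a segment lies in $K$, so its points in $\tilde N$ lie in $E^r$. A point of the segment in another piece $E_1$ lies on a subsegment with endpoints in $\partial E_1\subset\tilde N$. These endpoints belong to $E^r\cap E_1$, so the subsegment has length at most $D(r)$. Take $R=r+D(r)$. ∎

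**Proposition 2.3.** *Let $\Pi\subset\mathbb H^3$ be a plane whose boundary circle $C$ is separating. Then $\Pi\cap\operatorname{int}\tilde N$ accumulates at three or more points of $C$. In particular, $|C\cap\Lambda|\ge3$.*

*Proof.* Suppose that all accumulation points on $C$ lie in $\{\xi,\eta\}$, where $\xi\ne\eta$ are points of $C$. Let $J_1,J_2$ be the two arcs of $C\setminus\{\xi,\eta\}$.

Near each $\zeta\in J_i$, the plane $\Pi$ misses $\operatorname{int}\tilde N$ and therefore lies in a single piece. This piece is a locally constant function of $\zeta$, so it is one piece $E_i$ along all of $J_i$. By Lemma 2.2, there is $R$ such that every geodesic with both endpoints in $J_i$ lies in $E_i^R$. Hence $E_i^R$ contains the closed half-plane bounded by $J_i$ and the geodesic $\xi\eta$. This geodesic lies in $E_1^R\cap E_2^R$, so Lemma 2.1 gives $E_1=E_2=:E$. Thus
$$\Pi\subset E^R.$$

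We finish with a linking argument like that of [MMO2, §2]. There is a $\Gamma_E$-equivariant retraction $f:\mathbb H^3\to E$. To construct it, lift a triangulation of $(M,N)$ and map the simplices outside $E$ into $\partial E$, orbit by orbit and in order of dimension. This is possible because $\Gamma_E$ acts freely and $\partial E$ is contractible.

Since $\Gamma_E$ acts cocompactly on $(\partial E)^R$, the map $f$ moves points of $E^R$ a bounded distance. So $f|_\Pi$ extends continuously by the identity on $C$. We obtain a singular disc in $E\cup C$ with boundary $C$.

By (B1), some loxodromic $\gamma\in\Gamma$ has its fixed points on opposite sides of $C$. Join a point of $\operatorname{int}\tilde N$ to its $\gamma$-image by a path in $\operatorname{int}\tilde N$. The translates of this path by the powers of $\gamma$, together with the two fixed points, form a path in the closed ball $\mathbb H^3\cup S^2$. It joins the two sides of $C$ and misses the disc. This is impossible, since their mod 2 intersection number is $1$.

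The last assertion holds because $\tilde N$ accumulates on $S^2$ only at points of $\Lambda$. ∎

## 3. Recurrence from compactness

Use the model $\mathbb H^3=\mathbb C\times(0,\infty)$, with base point $o=(0,1)$. For $s,t\in\mathbb R$ and $r>0$, put
$$u_t(z)=z+t,\qquad a_r(z)=rz,\qquad L_s=\{\operatorname{Im}z=s\}\cup\{\infty\}.$$
Then $a_ru_t=u_{rt}a_r$ and $u_ta_ro=(t,r)$. Define subsets of $\Gamma\backslash G$ by
$$F^*=\{\Gamma g: gL_0\text{ is separating}\},\qquad Q=\{\Gamma g: go\in\tilde N\}.$$
The set $F^*$ is invariant under right multiplication by $u_t$ and $a_r$. The set $Q$ is compact, and $Q\subset F^*$ because $N\subset M^*$.

If $x=\Gamma g\in F^*$, Proposition 2.3 gives an accumulation point on $gL_0$ other than $g(0)$ and $g(\infty)$. In other words:

**(∗)** *For each $x\in F^*$ there are $t\ne0$ and $(t_n,r_n)\to(t,0)$ with $xu_{t_n}a_{r_n}\in\operatorname{int}Q$.*

**Proposition 3.1.** *There are a compact set $W\subset F^*$ and a constant $k>1$ with the following properties.*

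1. *For each $x\in F^*$, the closure of $\{xu_ta_r:t\in\mathbb R,\ r>0\}$ meets $W$.*
2. *If $w\in W$ and $\rho_n\to\infty$, there are $t_n$ with $\rho_n/k\le|t_n|\le k\rho_n$ such that a subsequence of $wu_{t_n}$ converges to a point of $W$.*
3. *If $w\in W$ and $t\neq0$, then $wu_t\ne w$.*

*Proof.* By (∗) and compactness of $Q$, there are $b,c>0$ such that every $x\in Q$ satisfies $xu_ta_r\in Q$ for some $|t|\le b/2$ and $c\le r\le1/2$. Fix $x\in Q$ and iterate, starting from $(t_0,r_0)=(0,1)$. We get points $xu_{t_n}a_{r_n}\in Q$ with
$$|t_{n+1}-t_n|\le br_n/2,\qquad c\le r_{n+1}/r_n\le1/2.$$
So $t_n$ converges to some $t_\infty$, and $|t_\infty-t_n|\le br_n$. For $r_{n+1}\le r\le r_n$, the point
$$xu_{t_\infty}a_r=(xu_{t_n}a_{r_n})\,u_{(t_\infty-t_n)/r_n}\,a_{r/r_n}$$
lies in the compact set
$$Q'=\{yu_\tau a_\rho: y\in Q,\ |\tau|\le b,\ c\le \rho\le1\}\subset F^*.$$

Define
$$Z_\rho=\{z\in\Gamma\backslash G: za_r\in Q'\text{ for all }0<r\le\rho\},\qquad W=\bigcap_{\rho>0}Z_\rho .$$
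The sets $Z_\rho$ decrease as $\rho$ grows and are compact for $\rho\ge1$. Hence any sequence $z_n\in Z_{\rho_n}$ with $\rho_n\to\infty$ has a subsequence converging to a point of $W$. Also, $za_r\in Z_\rho$ if and only if $z\in Z_{r\rho}$, so $W$ is invariant under every $a_r$. We have shown:

**(∗∗)** *For each $x\in Q$ there is $t'$ with $|t'|\le b$ and $xu_{t'}\in Z_1$.*

(1) By (∗) and (∗∗), the set $\{xu_ta_r\}$ contains a point $z\in Z_1$. It then contains $za_{1/n}\in Z_n$ for every $n$.

(2) By (∗), the open sets $\{x:xu_ta_r\in\operatorname{int}Q\}$, indexed by the pairs $(t,r)$ with $|t|>br$, cover $W$. Choose a finite subcover. If $wu_ta_r\in Q$, then (∗∗) gives $|t'|\le b$ with $wu_ta_ru_{t'}\in Z_1$. This says that $wu_\tau\in Z_r$, where $\tau=t+rt'$ satisfies
$$0<|t|-br\le|\tau|\le|t|+br.$$
Only finitely many pairs $(t,r)$ occur. So there is $k>1$ such that every $w\in W$ satisfies $wu_\tau\in Z_{1/k}$ for some $\tau$ with $1/k\le|\tau|\le k$.

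Apply this to $wa_{\rho_n}\in W$, obtaining $\tau_n$, and put $t_n=\rho_n\tau_n$. Then $wu_{t_n}a_{\rho_n}\in Z_{1/k}$, so $wu_{t_n}\in Z_{\rho_n/k}$. This proves (2).

(3) If $wu_t=w$, then $u_{t/\rho}$ fixes $wa_\rho\in W$ for every $\rho$. Since $\Gamma$ is discrete and $W$ is compact, no nontrivial element sufficiently close to the identity fixes a point of $W$. So $t=0$. ∎

## 4. Producing a strip of circles

For a real polynomial $p(t)=\alpha t^2+\beta t+\sigma$ with $1+\beta^2>4\alpha\sigma$, let $C[p]$ be the circle with equation
$$\operatorname{Im}z=\alpha|z|^2+\beta\operatorname{Re}z+\sigma .$$
This is a chart on an open subset of $\mathcal C$. The constant polynomial $s$ gives $L_s$, and substituting $z+t$ for $z$ shows that
$$C[p]=u_t\,C[p(t+\cdot)].\tag{4.1}$$
Convergence of polynomials will mean convergence of their coefficients.

**Lemma 4.1.** *Let $w\in W$, and let $p_n:\mathbb R\to\mathbb R^m$ be nonconstant polynomial maps of degree at most $2$ with $p_n\to0$. There are arbitrarily small $v\in\mathbb R^m\setminus\{0\}$ such that, along a subsequence and for suitable $t_n$,*
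$$wu_{t_n}\to w'\in W\qquad\text{and}\qquad p_n(t_n+\cdot)\to v .$$

*Proof.* For large $n$, choose $\rho_n$ with $\max_{|t|\le\rho_n}\|p_n(t)\|=1$. Then $\rho_n\to\infty$. Along a subsequence, $p_n(\rho_n\,\cdot)$ converges to a nonzero polynomial $q$ with $q(0)=0$.

Given $\varepsilon>0$, apply Proposition 3.1(2) to the scales $\varepsilon\rho_n$. Along a further subsequence, $wu_{t_n}\to w'\in W$ and $t_n/\rho_n\to\tau$, where $0<|\tau|\le k\varepsilon$. For each fixed $t$ we have $(t_n+t)/\rho_n\to\tau$, so $p_n(t_n+t)\to q(\tau)$. When $\varepsilon$ is small, $v=q(\tau)$ is small and nonzero. ∎

**Proposition 4.2.** *Let $X\subset\mathcal C$ be closed and $\Gamma$-invariant, with a separating accumulation point. There are $g\in G$ and a nonempty open interval $I$ such that, for every $s\in I$, the circle $gL_s$ is separating and belongs to $X$.*

*Proof.* For $x=\Gamma g$ and a circle $C$, write $xC\in X$ to mean $gC\in X$. This is a well-defined closed condition on $(x,C)$. The same applies to the set $X'$ of accumulation points of $X$, which is also closed and $\Gamma$-invariant. Put
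$$W'=\{w\in W:wL_0\in X'\},\qquad S(x)=\{s\in\mathbb R:xL_s\in X\}.$$
The set $W'$ is compact, and it is nonempty by Proposition 3.1(1). Each $S(x)$ is closed, and $S(xu_t)=S(x)$.

For any $T\subset\mathbb R$, the set $\{w\in W':S(w)\supset T\}$ is compact. Hence every chain in $\{S(w):w\in W'\}$ has an upper bound in this family. By Zorn's lemma the family has a maximal member $S$, and $0\in S$. Let
$$Y=\{w\in W':S(w)=S\}.$$
If $y\in Y$ and $yu_{t_n}\to y'\in W$, then $y'\in W'$ and $S(y')\supset S$. So maximality gives
$$y\in Y,\quad yu_{t_n}\to y'\in W\quad\Longrightarrow\quad y'\in Y.\tag{4.2}$$

**Step 1: $0$ is not isolated in $S$.**

Take $y\in Y$. Since $yL_0\in X'$, there are nonzero polynomials $p_n\to0$ with $yC[p_n]\in X$. Those that are constant belong to $S$, so we may assume that none is constant. Apply Lemma 4.1 to $y$ and $p_n$. By (4.1),
$$(yu_{t_n})\,C[p_n(t_n+\cdot)]\in X.$$
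In the limit, $y'L_v\in X$, where $y'\in Y$ by (4.2). Thus $S$ contains arbitrarily small $v\ne0$.

**Step 2: there are affine maps $\ell\neq\mathrm{id}$ of $\mathbb R$, arbitrarily close to the identity, with $\ell(S)\subset S$.**

Take $w\in Y$. By Proposition 3.1(2) and (4.2), there are $\tau_n$ with $|\tau_n|\to\infty$ and $wu_{\tau_n}\to y\in Y$. Write $wu_{\tau_n}=yh_n^{-1}$ with $h_n\to1$ in $G$. Then
$$y\,(h_n^{-1}L_s)\in X\qquad\text{for all }s\in S.\tag{4.3}$$
If infinitely many $h_n$ were real translations, we would have $wu_t=y$ for more than one $t$, contrary to Proposition 3.1(3). So we may assume that none is.

Write $h_n=\phi_n/\psi_n$, with complex affine functions $\phi_n(z)\to z$ and $\psi_n(z)\to1$. The circle $h_n^{-1}L_s$ has equation
$$\operatorname{Im}\big(\phi_n(z)\overline{\psi_n(z)}\big)-s|\psi_n(z)|^2=0.$$
The left side is a real linear combination of $|z|^2$, $\operatorname{Re}z$, $\operatorname{Im}z$ and $1$. For fixed $s$, the coefficient $\kappa_n(s)$ of $\operatorname{Im}z$ tends to $1$. The other coefficients are read off by restricting to real $z$. For large $n$ this gives
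$$h_n^{-1}L_s=C\left[\frac{sA_n+B_n}{\kappa_n(s)}\right],\tag{4.4}$$
where
$$A_n(t)=|\psi_n(t)|^2\to1,\qquad B_n(t)=-\operatorname{Im}\big(\phi_n(t)\overline{\psi_n(t)}\big)\to0 .$$

Suppose first that $A_n$ and $B_n$ are both constant for infinitely many $n$. For these $n$, we have $h_n(z)=\alpha_nz+\beta_n$ with $\alpha_n$ real. So $h_n^{-1}L_s=L_{\ell_n(s)}$ for affine maps $\ell_n\to\mathrm{id}$. We have $\ell_n\ne\mathrm{id}$ because $h_n$ is not a real translation, and $\ell_n(S)\subset S$ by (4.3).

Otherwise, apply Lemma 4.1 to $y$ and $p_n=(A_n-1,B_n)$. It gives an arbitrarily small $(v_1,v_2)\neq0$ and times $t_n$ with $yu_{t_n}\to y'$, where $y'\in Y$ by (4.2). Using (4.1) and (4.4) to pass to the limit in (4.3), we get
$$y'L_{(1+v_1)s+v_2}\in X\qquad\text{for all }s\in S.$$
Take $\ell(s)=(1+v_1)s+v_2$.

**Step 3: $S$ contains a nondegenerate interval with endpoint $0$.**

If not, then by Step 1 the set $\mathbb R\setminus S$ has infinitely many bounded components. Choose two with disjoint closures, and take $\ell$ as in Step 2, very close to the identity.

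Let $(s_1,s_2)$ be either component. Since $\ell(s_1)$ and $\ell(s_2)$ lie in $S$, we must have $\ell(s_1)\le s_1$ and $\ell(s_2)\ge s_2$. So $\ell$ has a fixed point in $[s_1,s_2]$. The affine map $\ell$ therefore has two fixed points, which contradicts $\ell\neq\mathrm{id}$.

Finally, take $\Gamma g\in Y$. The circle $gL_0$ is separating, and hence so is $gL_s$ for all small $s$. Step 3 now provides $I$. ∎

## 5. A strip forces density

A loxodromic $\gamma\in\Gamma$ is conjugate in $G$ to $z\mapsto\kappa z$ with $|\kappa|>1$. Let $T_\gamma$ be the closed subgroup of $\mathbb R/\pi\mathbb Z$ generated by $\arg\kappa$. It acts by rotation on the tangent lines at any point of $S^2$.

**Lemma 5.1.** $\sup_\gamma|T_\gamma|=\infty$.

*Proof.* Suppose not, and let $\hat\Gamma$ be the preimage of $\Gamma$ in $\mathrm{SL}_2(\mathbb C)$. There is an even $m>0$ such that every eigenvalue of every loxodromic element of $\hat\Gamma$ has real $m$-th power. Conjugate so that $\hat\Gamma$ contains $\gamma=\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$.

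Let $\delta\in\hat\Gamma$ have diagonal entries $a,d$, with $a\ne0$. The trace of $\gamma^n\delta$ is $a\lambda^n+d\lambda^{-n}$. So for large $n$ this element is loxodromic, and its larger eigenvalue $\mu_n$ satisfies $\mu_n/\lambda^n\to a$. Hence $a^m$ is real. The nontrivial real polynomial equation $\operatorname{Im}(a^m)=0$ therefore holds on all of $\hat\Gamma$, contradicting Zariski density. ∎

**Proposition 5.2.** *Let $X\subset\mathcal C$ be closed and $\Gamma$-invariant. Suppose that $gL_s\in X$ for all $s$ in an open interval $I$, and that the strip $\Sigma=g\{z\in\mathbb C:\operatorname{Im}z\in I\}$ meets $\Lambda$. Then $X$ contains every circle that meets $\Lambda$.*

*Proof.* Fix a loxodromic $\gamma\in\Gamma$. Call $\xi\in S^2$ *good* if there is a $T_\gamma$-orbit of tangent lines at $\xi$ such that $X$ contains every circle tangent at $\xi$ to one of these lines. The set of good points is closed because $X$ is closed. It is $\Gamma$-invariant because $\Gamma$ acts conformally.

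By minimality, after conjugating $\gamma$ in $\Gamma$ we may assume that its repelling fixed point lies in $\Sigma$. Choose a coordinate in which $\gamma(z)=\kappa z$ with $|\kappa|>1$. The circles $gL_s$, $s\in I$, foliate a neighbourhood of $0$. Let $\alpha\in\mathbb R/\pi\mathbb Z$ be the direction of this foliation at $0$.

Fix $z\in\mathbb C$ and $\theta\in T_\gamma$, and let $n\to\infty$ along a sequence with $n\arg\kappa\to\theta$. The leaf through $\kappa^{-n}z$ has bounded curvature, and its direction at that point tends to $\alpha$. Its image under $\gamma^n$ is a circle of $X$ through $z$, with curvature tending to $0$ and direction at $z$ tending to $\alpha+\theta$.

Thus $X$ contains every straight line with direction in $\alpha+T_\gamma$. This says that $\infty\in\Lambda$ is good. By minimality, every point of $\Lambda$ is good.

Now let $C$ pass through $\xi\in\Lambda$. Some rotation of $S^2$ about $\xi$, by an angle at most $\pi/|T_\gamma|$, carries $C$ to a circle of $X$. This holds for every loxodromic $\gamma$, so Lemma 5.1 gives $C\in X$. ∎

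## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Proposition 4.2 gives a strip of separating circles in $X$. Each of them meets $\Lambda$ in at least three points by Proposition 2.3, so the strip meets $\Lambda$. Apply Proposition 5.2. ∎

*Proof of Theorem 1.* Let $P^*=P\cap M^*$, and let $\Pi\subset\mathbb H^3$ be a plane projecting onto $P$. Its boundary circle $C$ is separating.

Suppose that $\Gamma C$ has a separating accumulation point. By Theorem 2, its closure contains all circles meeting $\Lambda$. The planes bounded by these circles cover $\mathbb H^3$, so $P^*$ is dense in $M^*$. Since it has measure zero, it is not closed.

Suppose instead that $\Gamma C$ has no separating accumulation point. Let $B$ be a compact subset of the interior of $\mathrm{hull}(\Lambda)$. The planes meeting $B$ form a compact family, and all have separating boundary. So only finitely many planes of the orbit $\Gamma\Pi$ meet $B$. Hence $P^*$ is closed in $M^*$.

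To count the closed planes, remain in the second case and choose $B$ with $\Gamma B=\tilde N$. Let $\gamma_1^{-1}\Pi,\dots,\gamma_j^{-1}\Pi$ be the translates that meet $B$, and let $\Gamma_C$ be the stabilizer of $C$. If $\gamma B$ meets $\Pi$, then $\gamma\in\Gamma_C\gamma_i$ for some $i$. Therefore
$$\Pi\cap\tilde N\subset\Gamma_C\,(\gamma_1B\cup\dots\cup\gamma_jB).$$
By Proposition 2.3, $\Gamma_C$ has at least three limit points, so it is non-elementary. Hence $C$ passes through three fixed points of loxodromic elements of $\Gamma$. There are only countably many such triples, and three points determine a circle. ∎

## 7. Geometrically infinite manifolds

*Proof of Theorem 3.* Geometric finiteness was used only to prove (2.1) when $M$ has infinite volume and $\Gamma_E$ is the fundamental group of a closed surface of genus at least two. Put $\hat M=\Gamma_E\backslash\mathbb H^3$. To obtain (2.1) with the same $K$, it suffices to show that the covering $p:\hat M\to M$ is proper on the convex core of $\hat M$.

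By Bonahon's theorem [Bon], $\hat M$ is homeomorphic to the interior of a compact manifold. For small $\varepsilon>0$, let $\hat M_\varepsilon$ be the complement of its $\varepsilon$-thin cusp neighbourhoods. Since $M$ has infinite volume, the covering theorem of Thurston and Canary [C] says that each end of $\hat M_\varepsilon$ has either a neighbourhood disjoint from the convex core, or a neighbourhood on which $p$ is finite-to-one.

Suppose that points $x_n$ of the convex core leave every compact set while $p(x_n)\to x$. Choose $x_n'\in p^{-1}(x)$ with $d(x_n,x_n')\to0$, and take $\varepsilon$ smaller than the injectivity radius at $x$. Along a subsequence, $x_n$ and $x_n'$ exit the same end of $\hat M_\varepsilon$. The points $x_n$ rule out the first alternative for this end, and the points $x_n'$ rule out the second. This contradiction proves properness. ∎
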